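\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Tver}{\mathbf{Tver}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lk}{\mathrm{lk}}
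\newcommand{\gE}{\gamma^{E}}
\newcommand{\rH}{\widetilde{H}}

\title{Hall's theorem and the homotopy type of the space of colorful simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wdowinski showed that if the condition of the topological Hall theorem holds with excess $m$, then the space of colorful simplices is homologically $(m-1)$-connected, and he asked whether the same is true for homotopical connectedness. We answer this negatively for all $m\ge2$ and any number $n\ge 2$ of colors, and we determine exactly which homotopy types occur. We then show that the homotopical statement becomes true under an additional domination condition of excess $2$, whatever the value of $m$, and that excess $1$ is not enough. This gives tight homotopical connectedness results for independent transversals, as well as a result for matroid intersections. We also prove homotopical versions of the higher dimensional colorful Helly, colorful Carath\'eodory, and Tverberg theorems with no additional hypothesis. In particular, the Tverberg partitions of a generic point set form, up to homotopy, a nontrivial wedge of spheres. The underlying Helly-type theorem holds for $d$-collapsible complexes but fails for $d$-Leray complexes.
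\end{abstract}

\section{Introduction}

For sets $V_1,\ldots,V_n$ and $I\subseteq[n]\coloneqq\{1,\ldots,n\}$, we write $V_I$ for $\bigcup_{i\in I}V_i$. All complexes are finite.

Let $\cC$ be a simplicial complex whose ground set is partitioned into color classes $\cV=\{V_1,\ldots,V_n\}$. The topological Hall theorem of Aharoni and Haxell \cite{AH} and Meshulam \cite{M01,M03} finds a \textit{colorful simplex}, with one vertex in each class, provided that each induced subcomplex $\cC[V_I]$ is $(|I|-2)$-connected. Motivated by work of Buys, Kang, and Ozeki \cite{BKO} on independent transversals, Wdowinski \cite{W} studied the space of all colorful simplices. His \textit{colorful complex} $\Col(\cC,\cV)$ is the order complex of the poset of faces of $\cC$ that meet every class. It is nonempty when a colorful simplex exists, and it is connected when any two of them are joined by a sequence of one-vertex exchanges, each taking place inside a face. He proved the following.

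\begin{thm}[{\cite[Theorem 2.3]{W}}]\label{thm:W}
Let $m\ge0$. If $\cC[V_I]$ is homologically $(|I|+m-2)$-connected for every nonempty $I\subseteq[n]$, then $\Col(\cC,\cV)$ is homologically $(m-1)$-connected.
\end{thm}

For $m\le1$ the conclusion is the same for homology and for homotopy. For $m\ge2$ it leaves open whether two reconfiguration sequences with the same ends can be deformed into one another. Wdowinski asked whether Theorem \ref{thm:W} holds with homotopical connectedness in both hypothesis and conclusion \cite[Problem 8.4]{W}. He also asked when the complexes in his applications are simply connected, and what their homotopy types are. Later work has treated extremal examples and diameters for independent transversals \cite{CHKW,HH,W26}, and new existence theorems of colorful Carath\'eodory type \cite{BKZ}. As far as we know, the homotopical questions have remained open.

We solve Wdowinski's problem. The answer is no, and Theorem \ref{thm:classification} shows that the homotopical hypothesis places no restriction on $\Col(\cC,\cV)$ other than the vanishing of its reduced integral homology below dimension $m$. On the positive side, Theorem \ref{thm:main} is a homotopical Hall theorem for arbitrary complexes, in terms of a domination parameter. It has the following consequence for the independence complex $\cI(G)$ of a graph $G$. The case $m=1$ is due to Buys, Kang, and Ozeki \cite{BKO}.

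\begin{thm}\label{thm:degree}
Let $G$ be a graph with maximum degree $\Delta\ge1$, let $\cV=\{V_1,\ldots,V_n\}$ be a partition of $V(G)$, and let $m\ge1$. Then $\Col(\cI(G),\cV)$ is homotopically $(m-1)$-connected if
\begin{itemize}
\item[(a)] $|V_i|\ge2m\Delta+1$ for all $i$, or
\item[(b)] $V_i$ is an independent set and $|V_i|\ge(m+1)\Delta+1$ for all $i$.
\end{itemize}
Both bounds are best possible for all $m$ and $\Delta$.
\end{thm}

We also strengthen the higher dimensional colorful Helly, colorful Carath\'eodory, and Tverberg theorems of \cite{W} from homology to homotopy. For a finite set $X\subset\R^d$, let $\Tver(X,r)$ be the order complex of the poset of tuples $(X_1,\ldots,X_r)$ of pairwise disjoint subsets of $X$ with $\bigcap_i\conv(X_i)\neq\emptyset$, ordered by inclusion in each coordinate. Call $X$ \textit{generic} if each such tuple uses more than $(d+1)(r-1)$ points. This is the case, for instance, when the coordinates of the points are algebraically independent.

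\begin{thm}\label{thm:tverberg}
Let $d\ge1$, $r\ge2$, and $m\ge0$, and let $X\subset\R^d$ consist of $(d+1)(r-1)+m+1$ points. Then $\Tver(X,r)$ is homotopically $(m-1)$-connected. If $X$ is generic, then $\Tver(X,r)$ is homotopy equivalent to a wedge of at least $r!-1$ spheres of dimension $m$.
\end{thm}

Section \ref{sec:main} contains the main statements and the tools. In Section \ref{sec:types} we bound the homology of the colorful complex and classify its homotopy types. The homotopical Hall theorem is proved in Section \ref{sec:proof} and extended to matroids in Section \ref{sec:matroids}. Sections \ref{sec:graphs} and \ref{sec:geometry} give the applications to graphs and to discrete geometry. We end with a case that we could not decide.

\section{Main theorems and topological tools}\label{sec:main}

\subsection{Main theorems}

A \textit{complex} on a ground set $V$ is a nonempty family of subsets of $V$ closed under taking subsets. We allow elements of $V$ that lie in no face. As in \cite{AB,W}, the inequality $\eta_\pi(\cC)\ge k$ means that $\cC$ is homotopically $(k-2)$-connected, where $(-1)$-connected means nonempty. Likewise, $\eta_\Z(\cC)\ge k$ means that $\rH_j(\cC;\Z)=0$ for all $j\le k-2$. We have $\eta_\Z\ge\eta_\pi$, with equality for simply connected complexes by Hurewicz's theorem.

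We use the following domination parameter, which for hypergraphs appears in work of Aharoni, Berger, Guo, and Kotlar \cite{ABGK}. Let $H$ be a hypergraph on $V$, that is, a family of nonempty subsets of $V$. Consider a sequence $e_1,\ldots,e_p$ of $p\ge0$ edges, with union $S$. It is \textit{frugal} if each $e_i$ has at least two elements outside $e_1\cup\cdots\cup e_{i-1}$. It is \textit{dominating} if for each $v\in V-S$ there is an edge $f$ with $f-S=\{v\}$. Its \textit{cost} is $|S|-p$. Let $\gE(H)$ be the least cost of a frugal dominating sequence, or $\infty$ if there is none. In particular, $\gE(H)=0$ if $V=\emptyset$, and $\gE(H)=\infty$ if some element lies in no edge.

For a complex $\cC$, we put $\gE(\cC)\coloneqq\gE(H)$, where $H$ consists of the minimal non-faces of $\cC$. For a graph $G$, the number $\gE(\cI(G))$ is thus the least size of a matching such that every vertex of $G$ has a neighbor covered by the matching. Our homotopical Hall theorem is as follows.

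\begin{thm}\label{thm:main}
Let $\cC$ be a complex, let $\cV=\{V_1,\ldots,V_n\}$ be a partition of its ground set, and let $m\ge0$. Each of the following conditions implies that $\eta_\pi(\Col(\cC,\cV))\ge m+1$:
\begin{itemize}
\item[(a)] $\gE(\cC[V_I])\ge|I|+m$ for all nonempty $I\subseteq[n]$;
\item[(b)] $\eta_\Z(\cC[V_I])\ge|I|+m$ and $\gE(\cC[V_I])\ge|I|+2$ for all nonempty $I\subseteq[n]$.
\end{itemize}
\end{thm}

The next theorem answers \cite[Problem 8.4]{W}. It also shows that $|I|+2$ cannot be lowered to $|I|+1$ in (b), even if $\eta_\Z$ is replaced by $\eta_\pi$.

\begin{thm}\label{thm:classification}
Let $n\ge2$ and $m\ge1$. The following are equivalent for a complex $\cK$:
\begin{itemize}
\item[(i)] $\rH_j(\cK;\Z)=0$ for all $j\le m-1$;
\item[(ii)] $\cK\simeq\Col(\cC,\cV)$ for some complex $\cC$ and partition $\cV=\{V_1,\ldots,V_n\}$ such that $\eta_\pi(\cC[V_I])\ge|I|+m$ for all nonempty $I\subseteq[n]$.
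\end{itemize}
In (ii) one may further require that $\cC$ is the independence complex of a bipartite graph and that $\gE(\cC[V_I])\ge|I|+1$ for all nonempty $I$. If $\cK$ is $\Z$-acyclic, then all these $\cC[V_I]$ may be taken to be contractible.
\end{thm}

For example, the presentation complex of $\langle a,b\mid a^5=b^3=(ab)^2\rangle$ is $\Z$-acyclic and has a fundamental group of order $120$ \cite[Example 2.38]{Hat}. So the colorful complex can fail to be simply connected even when the excess is infinite.

Both theorems use Theorem \ref{thm:W} with integer coefficients, which is contained in \cite[Theorem 4.1]{W}. We give a short proof of a quantitative form. Fix a principal ideal domain $R$, and let $b_j(\cdot)$ be the least number of generators of the $R$-module $\rH_j(\cdot\,;R)$.

\begin{thm}\label{thm:betti}
For every complex $\cC$, partition $\cV=\{V_1,\ldots,V_n\}$ of its ground set, and $j\ge-1$,
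\[
b_j(\Col(\cC,\cV))\le\sum_{\emptyset\neq I\subseteq[n]}b_{|I|+j-1}(\cC[V_I]).
\]
\end{thm}

Theorem \ref{thm:W} follows from the cases where the right-hand side vanishes, and $j=0$ bounds the number of components when Hall's condition fails. Over a field, the K\"unneth formula gives equality whenever $\cC$ is the join of the $\cC[V_i]$ and each of them has a vertex, since $\Col(\cC,\cV)$ is then their product.

\subsection{Topological tools}

An inclusion $Y'\subseteq Y$ is \textit{$t$-connected} if, for $0\le j\le t$, every map $(B^j,S^{j-1})\to(Y,Y')$ is homotopic relative to $S^{j-1}$ to a map into $Y'$. There is no condition when $t<0$. The definition extends to all maps by mapping cylinders. All our spaces have the homotopy types of CW complexes. We use the following standard facts \cite[Sections 4.1 and 4.G]{Hat}.
\begin{itemize}
\item[(T1)] A composition of $t$-connected maps is $t$-connected. A map from $Y'$ to a contractible space is $t$-connected if and only if $Y'$ is $(t-1)$-connected.
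\item[(T2)] A map is $t$-connected if and only if, up to homotopy equivalence, it is the inclusion of a subcomplex in a CW complex whose other cells all have dimension greater than $t$.
\item[(T3)] If $A,B$ are subcomplexes of a CW complex and $A\cap B\subseteq B$ is $t$-connected, then so is $A\subseteq A\cup B$.
\item[(T4)] If $A,B$ are open in a metric space, then the natural map from the homotopy pushout (double mapping cylinder) of $A\leftarrow A\cap B\to B$ to $A\cup B$ is a homotopy equivalence.
\end{itemize}
We identify a poset with its order complex and use three facts from \cite[Section 10]{Bj}. Order-preserving maps $f\le g$ are homotopic. An order-preserving map $f:P\to Q$ is a homotopy equivalence if every $f^{-1}(Q_{\ge q})$ is contractible (Quillen's fiber lemma). A complex covered by subcomplexes whose nonempty intersections are contractible is homotopy equivalent to the nerve of the cover.

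It is convenient to model colorful complexes by open subsets of a cone. For $x\in\R^V$ and a set $A$, put $x(A)\coloneqq\sum_{v\in A\cap V}x_v$. For a complex $\cC$ on $V$ and a list $\cA$ of subsets of $V$, let
\[
\Omega_\cC(\cA)\coloneqq\{x\in\R_{\ge0}^V:\ \mathrm{supp}(x)\in\cC,\ \ x(A)>0\text{ for all }A\text{ in }\cA\}.
\]
The empty list gives a contractible cone $\Omega_\cC$, in which every $\Omega_\cC(\cA)$ is open. We record three properties.
\begin{itemize}
\item[(O1)] The sets $\Omega_\cC(\cA,A)$ and $\Omega_\cC(\cA,B)$ have union $\Omega_\cC(\cA,A\cup B)$ and intersection $\Omega_\cC(\cA,A,B)$.
\item[(O2)] If $U$ contains every set in $\cA$, then shrinking the coordinates outside $U$ is a deformation retraction of $\Omega_\cC(\cA)$ onto $\Omega_{\cC[U]}(\cA)$. In particular, $\Omega_\cC(A)\simeq\cC[A]$.
\item[(O3)] If $\cV=\{V_1,\ldots,V_n\}$ partitions $V$, then rescaling each class gives a homeomorphism $\Omega_\cC(\cV)\cong P_\cC\times\R_{>0}^n$, where $P_\cC\coloneqq\{x\in\Omega_\cC:x(V_i)=1\text{ for all }i\}$. This is compatible with passing to subcomplexes of $\cC$. The space $P_\cC$ is a polyhedral complex with one cell, a product of simplices, for each face that meets all classes. Its barycentric subdivision is $\Col(\cC,\cV)$.
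\end{itemize}

\section{Homology and homotopy types of colorful complexes}\label{sec:types}

\subsection{Proof of Theorem \ref{thm:betti}}

For $J\subseteq[n]$, let $\cV_J$ be the list $(V_i:i\in J)$, and write $\Omega$ for $\Omega_\cC$. For disjoint $J,Q\subseteq[n]$ with $Q\neq\emptyset$, let $h_j(J,Q)$ be the least number of generators of $H_j(\Omega(\cV_J),\Omega(\cV_J,V_Q);R)$. By (O2), we have $h_j(\emptyset,Q)=b_{j-1}(\cC[V_Q])$.

For $i\notin J\cup Q$, consider the triple
\[
\Omega(\cV_J)\ \supseteq\ \Omega(\cV_J,V_Q\cup V_i)\ \supseteq\ \Omega(\cV_J,V_Q).
\]
By (O1) and excision, the pair formed by the last two spaces has the homology of $(\Omega(\cV_J,V_i),\Omega(\cV_J,V_i,V_Q))$. Over a principal ideal domain, the middle term of a three-term exact sequence needs at most as many generators as the outer terms together. The exact sequence of the triple therefore gives
\[
h_j(J\cup\{i\},Q)\le h_{j+1}(J,Q\cup\{i\})+h_j(J,Q).
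\]
By induction on $|J|$, we obtain $h_j(J,Q)\le\sum_{J'\subseteq J}b_{j+|J'|-1}(\cC[V_{Q\cup J'}])$. Finally, (O3) gives $\rH_j(\Col(\cC,\cV))\cong H_{j+1}(\Omega,\Omega(\cV))$. Filtering this pair by the spaces $\Omega(\cV_{[i]})$, we get
\[
b_j(\Col(\cC,\cV))\le\sum_{i=1}^nh_{j+1}([i-1],\{i\})\le\sum_{i=1}^n\ \sum_{J'\subseteq[i-1]}b_{j+|J'|}(\cC[V_{J'\cup\{i\}}]).
\]
Every nonempty $I\subseteq[n]$ occurs exactly once as $J'\cup\{i\}$, which proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:classification}}

Theorem \ref{thm:betti} with $R=\Z$ shows that (ii) implies (i). For the converse we use the known realization of a suspension as the independence complex of a bipartite graph (see Nagel and Reiner \cite{NR}).

Assume (i), so that $\cK$ is connected. If two nonadjacent vertices $u,w$ have a common neighbor $v$, then adding the faces $\{u,w\}$ and $\{u,v,w\}$ preserves the homotopy type. By repeating this, we may assume that any two vertices of $\cK$ lie in a common face. Let $V_1$ be the vertex set of $\cK$, let $V_2$ be its set of maximal faces, and let $V_3,\ldots,V_n$ be singletons. Let $G$ be the graph on the disjoint union of these sets in which $v\in V_1$ is adjacent to $F\in V_2$ when $v\notin F$, and there are no other edges. Put $\cC\coloneqq\cI(G)$ and $\cD\coloneqq\cC[V_1\cup V_2]$.

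Both $\Col(\cC,\cV)$ and $\Col(\cD,\{V_1,V_2\})$ are given by the poset of pairs $(\sigma,\Phi)$ of nonempty sets $\sigma\subseteq V_1$ and $\Phi\subseteq V_2$ with $\sigma\subseteq\bigcap\Phi$. Map $(\sigma,\Phi)$ to the nonempty face $\sigma$ of $\cK$. Fix a nonempty face $\sigma_0$, and let $\Phi_0$ be the set of maximal faces containing it. The relations $(\sigma,\Phi)\ge(\sigma_0,\Phi)\le(\sigma_0,\Phi_0)$ contract the poset of pairs with $\sigma\supseteq\sigma_0$. Thus $\Col(\cC,\cV)\simeq\cK$ by the fiber lemma.

If $I$ is nonempty and $I\neq\{1,2\}$, then $G[V_I]$ has an isolated vertex, so $\cC[V_I]$ is a cone and $\gE(\cC[V_I])=\infty$. It remains to consider $\cD\simeq\Omega_\cD(V_1\cup V_2)$. The open sets $\Omega_\cD(V_1)$ and $\Omega_\cD(V_2)$ cover this space. They are contractible because $V_1$ and $V_2$ are faces, and their intersection is homotopy equivalent to $\cK$. By (T4), $\cD$ is homotopy equivalent to the suspension of $\cK$. Hence $\cD$ is simply connected and $\rH_j(\cD;\Z)=0$ for $j\le m$. It follows that $\eta_\pi(\cD)\ge m+2$, and that $\cD$ is contractible if $\cK$ is $\Z$-acyclic.

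Lastly, a frugal dominating sequence of $p$ edges of $G[V_1\cup V_2]$ covers $p$ vertices of $V_1$, and every $F\in V_2$ has a neighbor among them. These vertices do not form a face of $\cK$, so $p\ge3$. Thus $\gE(\cD)\ge3$.\qed

\section{Proof of the homotopical Hall theorem}\label{sec:proof}

The proof of Theorem \ref{thm:betti} uses excision to pass from a pair $(A\cup B,A)$ to the pair $(B,A\cap B)$. For homotopical connectedness we have only the opposite implication (T3), and so we need an induction that only ever glues pieces on. We use Meshulam's method of deleting and contracting edges \cite{M03}; see \cite{AdB} for its homotopical form and \cite{BG,KK} for hypergraphs. As in Haxell's alternating tree argument \cite{H95}, we maintain a growing union $W$ of color classes, and we only treat edges that meet $W$. The new ingredient is Lemma \ref{lem:merge}, which says that contracting an edge merges the classes that it meets.

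\subsection{A merging lemma}

For a nonempty set $e$, let $2^e$ be the complex of all subsets of $e$, and let $\partial e\coloneqq2^e-\{e\}$. The join of complexes is denoted by $\ast$. In this section, classes of a partition may be empty.

\begin{lem}\label{lem:merge}
Let $\cU=(U_0,\ldots,U_k)$ partition $V$, let $e\subseteq V$ meet precisely the classes $U_0,\ldots,U_q$, and let $\cL$ be a complex on $V-e$. Put
\[
s\coloneqq|e|-q-1,\qquad W'\coloneqq(U_0\cup\cdots\cup U_q)-e,\qquad\cU'\coloneqq(U_{q+1},\ldots,U_k).
\]
If $\Omega_\cL(\cU',W')\subseteq\Omega_\cL(\cU')$ is $(t-s)$-connected, then $\Omega_{\partial e\ast\cL}(\cU)\subseteq\Omega_{2^e\ast\cL}(\cU)$ is $t$-connected.
\end{lem}

\begin{proof}
Put $Y\coloneqq\Omega_\cL(\cU')$ and $Y'\coloneqq\Omega_\cL(\cU',W')$. The two spaces in the conclusion are
\[
E\coloneqq\{(a,y)\in\R^e_{\ge0}\times Y:\ a(U_j)+y(U_j)>0\text{ for }0\le j\le q\},\qquad E'\coloneqq\{(a,y)\in E:\ \min a=0\}.
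\]
Moving $a$ linearly to the all-ones vector $\mathbf1$ shows that the projection $E\to Y$ is a homotopy equivalence. We must therefore show that the projection $p:E'\to Y$ is $t$-connected.

We first claim that $p^{-1}(Y')\to Y'$ is a homotopy equivalence. For $y\in Y'$, put $M(y)\coloneqq\max_{j\le q}y(U_j)>0$, and define $a^\ast=a^\ast(y)$ by $a^\ast_v\coloneqq M(y)-y(U_j)$ for $v\in e\cap U_j$. Then $y\mapsto(a^\ast,y)$ is a continuous section of $p$ over $Y'$. For $(a,y)\in p^{-1}(Y')$ and $\lambda\in[0,1]$, let
\[
c\coloneqq(1-\lambda)a+\lambda a^\ast,\qquad a^\lambda\coloneqq c-(\min c)\mathbf1.
\]
Then $a^0=a$, $a^1=a^\ast$, and $\min a^\lambda=0$. To see that $(a^\lambda,y)\in E'$ for $\lambda<1$, consider any $j\le q$ with $y(U_j)=0$. Choose $v\in e\cap U_j$ with $a_v>0$ and $u\in e$ with $a_u=0$. Since $a^\ast_v=M(y)\ge a^\ast_u$, we have
\[
a^\lambda_v\ge c_v-c_u\ge(1-\lambda)a_v>0.
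\]
So $p^{-1}(Y')$ deformation retracts onto the section, which proves the claim.

Next, let $D\coloneqq\{a\in\R^e_{\ge0}:\min a=0,\ a(U_j)>0\text{ for }0\le j\le q\}$. Rescaling each class identifies $D$ with the product of $\R_{>0}^{q+1}$ and the boundary of an $s$-dimensional product of simplices. Hence $D\simeq S^{s-1}$, where $S^{-1}=\emptyset$. If $(a,y)\in E'$ and $y\notin Y'$, then $y(U_j)=0$ for all $j\le q$, and so $a\in D$. Thus $E'$ is the union of its open subsets $p^{-1}(Y')$ and $D\times Y$, whose intersection is $D\times Y'$. By (T4) and the claim, $p$ is equivalent to the natural map to $Y$ from the homotopy pushout of
\[
Y'\longleftarrow S^{s-1}\times Y'\longrightarrow S^{s-1}\times Y.
\]
By (T2), we may now replace $(Y,Y')$ by a CW pair in which all cells outside $Y'$ have dimension greater than $t-s$. The map then becomes the inclusion
\[
(B^s\times Y')\cup(S^{s-1}\times Y)\ \subseteq\ B^s\times Y\simeq Y.
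\]
All cells outside this subcomplex have dimension greater than $t$, so the inclusion is $t$-connected.
\end{proof}

\subsection{A relative Hall theorem}

For a hypergraph $H$ on $V$, let $\cI(H)$ be the complex of sets that contain no edge. Let $H[U]$ be the hypergraph on $U$ formed by the edges contained in $U$.

\begin{prop}\label{prop:relative}
Let $H$ be a hypergraph on $V$, let $W,V_1,\ldots,V_k$ partition $V$, where $k\ge0$, and let $t$ be an integer. Put $\cC\coloneqq\cI(H)$ and $\cA\coloneqq(V_1,\ldots,V_k)$. If
\begin{equation}\label{eq:hyp}
\gE(H[W\cup V_I])\ge|I|+t+1\qquad\text{for all }I\subseteq[k],
\end{equation}
then $\Omega_\cC(\cA,W)\subseteq\Omega_\cC(\cA)$ is $t$-connected.
\end{prop}

\begin{proof}
We use induction on $|V|+|H|$, for all $k$ and $t$ simultaneously. We may assume that $t\ge0$. Then \eqref{eq:hyp} with $I=\emptyset$ shows that $W\neq\emptyset$.

Deleting an edge preserves \eqref{eq:hyp}, because a frugal dominating sequence of the smaller hypergraph is also one of the larger. An edge that contains another edge can be deleted without changing $\cC$, so we may assume that there is none. If $\{v\}$ is an edge, then removing this edge and the element $v$ leaves both spaces unchanged. It also preserves \eqref{eq:hyp}, since the edge $\{v\}$ itself witnesses that $v$ is dominated. So we may assume that all edges have size at least $2$.

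Choose $w\in W$. If $w$ lies in no edge, then the homotopy that adds $\lambda\in[0,1]$ to the coordinate $x_w$ preserves both spaces and ends in $\Omega_\cC(\cA,W)$. The inclusion is then a homotopy equivalence. Otherwise, choose an edge $e$ containing $w$. Let $H/e\coloneqq\{f-e:f\in H,\ f\neq e\}$, which is a hypergraph on $V-e$. With $\cC^+\coloneqq\cI(H-\{e\})$ and $\cL\coloneqq\cI(H/e)$, we have
\begin{equation}\label{eq:glue}
\cC^+=\cC\cup(2^e\ast\cL),\qquad\cC\cap(2^e\ast\cL)=\partial e\ast\cL.
\end{equation}

Let $J\coloneqq\{j\in[k]:e\cap V_j\neq\emptyset\}$, $W'\coloneqq(W\cup V_J)-e$, and $s\coloneqq|e|-|J|-1$. Fix $I\subseteq[k]-J$. If $f_1-e,\ldots,f_p-e$ is a frugal dominating sequence of $(H/e)[W'\cup V_I]$, then $e,f_1,\ldots,f_p$ is one of $H[W\cup V_{J\cup I}]$, and its cost is larger by $|e|-1$. Therefore
\[
\gE((H/e)[W'\cup V_I])\ge(|J|+|I|+t+1)-(|e|-1)=|I|+(t-s)+1.
\]
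So the induction hypothesis applies to $H/e$, with the classes $W'$ and $(V_i:i\notin J)$ and the integer $t-s$. By Lemma \ref{lem:merge}, the inclusion $\Omega_{\partial e\ast\cL}(\cA,W)\subseteq\Omega_{2^e\ast\cL}(\cA,W)$ is $t$-connected. Now \eqref{eq:glue}, (O3), and (T3) show that the first of the inclusions
\[
\Omega_\cC(\cA,W)\ \subseteq\ \Omega_{\cC^+}(\cA,W)\ \subseteq\ \Omega_{\cC^+}(\cA)
\]
is $t$-connected. So is the second, by the induction hypothesis for $H-\{e\}$, and hence so is their composition.

Finally, since $e$ meets $W$, we have $\cC[V-W]=\cC^+[V-W]$. By (O2), the inclusion $\Omega_\cC(\cA)\subseteq\Omega_{\cC^+}(\cA)$ is a homotopy equivalence. It follows that $\Omega_\cC(\cA,W)\subseteq\Omega_\cC(\cA)$ is $t$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a), and let $H$ be the hypergraph of minimal non-faces of $\cC$. Then $H[U]$ is the hypergraph of minimal non-faces of $\cC[U]$ for every $U$. For $i\in[n]$, apply Proposition \ref{prop:relative} to $H[V_{[i]}]$ with $W=V_i$ and $t=m$. Together with (O2), it shows that $\Omega_\cC(V_1,\ldots,V_i)\subseteq\Omega_\cC(V_1,\ldots,V_{i-1})$ is $m$-connected. Thus the inclusion of $\Omega_\cC(\cV)$ in the contractible cone $\Omega_\cC$ is $m$-connected. By (T1) and (O3), $\Col(\cC,\cV)$ is $(m-1)$-connected.

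Assume (b). Part (a) with $m=2$ shows that $\Col(\cC,\cV)$ is simply connected, and Theorem \ref{thm:betti} gives $\eta_\Z(\Col(\cC,\cV))\ge m+1$. Hurewicz's theorem finishes the proof.
\end{proof}

\section{Intersections of complexes and matroids}\label{sec:matroids}

We regard a matroid $\cM$ as its complex of independent sets, and write $r(\cM)$ for its rank and $\cM^\ast$ for its dual. For a complex $\cC$ on the same ground set, the \textit{intersection complex} $\Int(\cC,\cM;k)$ of \cite{W} is the poset of faces of $\cC$ that have rank at least $k$ in $\cM$. The following is a homotopical counterpart of \cite[Theorem 5.5]{W}.

\begin{thm}\label{thm:matroid}
Let $\cC$ be a complex and $\cM$ a matroid on $V$, let $1\le k\le r(\cM)$, and let $m\ge0$. If
\[
\gE(\cC[U])+r(\cM[V-U])\ge k+m
\]
whenever $V-U$ is a flat of $\cM$ of rank less than $k$, then $\eta_\pi(\Int(\cC,\cM;k))\ge m+1$.
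\end{thm}

We need two observations. First, $\gE(\cC\ast\cD)\ge\gE(\cC)+\gE(\cD)$, because a frugal dominating sequence for the join splits into one for each factor. Second, $\gE(\cN)\ge r(\cN)$ for every matroid $\cN$. Indeed, the union $S$ of a frugal sequence of $p$ circuits has rank at most $|S|-p$, since each circuit has an element outside the earlier ones, and $S$ is spanning if the sequence is dominating. If $\cN$ has a coloop, then $\gE(\cN)=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
We follow the reduction used in \cite{AB,W}. After truncating $\cM$, we may assume that $k=r(\cM)$. Let $\cD\coloneqq\cC\ast\cM^\ast$ on two disjoint copies of $V$, and let $\cW$ have one class for each $v\in V$, formed by its two copies. The classes indexed by a nonempty set $U$ induce the complex $\cC[U]\ast\cM^\ast[U]$. If $V-U$ is not a flat, then $\cM^\ast[U]$ has a coloop, and $\gE$ of this join is infinite. Otherwise $V-U$ is a flat of rank less than $k$, and
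\[
\gE(\cC[U]\ast\cM^\ast[U])\ge\gE(\cC[U])+|U|+r(\cM[V-U])-k\ge|U|+m.
\]
Theorem \ref{thm:main}(a) gives $\eta_\pi(\Col(\cD,\cW))\ge m+1$.

The poset $\Col(\cD,\cW)$ consists of the pairs $(S,T)\in\cC\times\cM^\ast$ with $S\cup T=V$. The map $(S,T)\mapsto S$ takes it to $\Int(\cC,\cM;k)$, since $V-T$ contains a basis of $\cM$. For $S_0$ in the latter poset, the relations
\[
(S,T)\ge(S,T-S_0)\le(S,V-S_0)\ge(S_0,V-S_0)
\]
contract the poset of pairs with $S\supseteq S_0$. By the fiber lemma, the map is a homotopy equivalence.
\end{proof}

If matroids $\cN$ and $\cM$ have a common independent set of size $\nu$, then $r(\cN[U])+r(\cM[V-U])\ge\nu$ for all $U$. This yields the following.

\begin{cor}
If matroids $\cN$ and $\cM$ on the same ground set have a common independent set of size $k+m$, where $k\ge1$ and $m\ge0$, then $\Int(\cN,\cM;k)$ is homotopically $(m-1)$-connected.
\end{cor}

\section{Graph theory applications}\label{sec:graphs}

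Let $\tilde\gamma(G)$ be the least size of a set that contains a neighbor of every vertex of the graph $G$, or $\infty$ if there is no such set. Then $2\gE(\cI(G))\ge\tilde\gamma(G)$, so Theorem \ref{thm:main}(a) gives the next result. Its cases $m=0$ and $m=1$ are Haxell's theorem \cite{H95,H01} and \cite[Theorem 6.2(a)]{W}.

\begin{cor}\label{cor:domination}
Let $\cV=\{V_1,\ldots,V_n\}$ partition the vertices of a graph $G$, and let $m\ge0$. If $\tilde\gamma(G[V_I])>2(|I|+m-1)$ for all nonempty $I\subseteq[n]$, then $\Col(\cI(G),\cV)$ is homotopically $(m-1)$-connected.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We have $\tilde\gamma(G[V_I])\ge|V_I|/\Delta$. In case (a), this exceeds $2m|I|\ge2(|I|+m-1)$. In case (b), it exceeds $(m+1)|I|$, which is at least $2(|I|+m-1)$ when $|I|\ge2$, while $\tilde\gamma(G[V_I])=\infty$ when $|I|=1$. So Corollary \ref{cor:domination} applies.

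For tightness, note that the independence complex of $p$ disjoint copies of $K_{\Delta,\Delta}$ is homotopy equivalent to $S^{p-1}$. For (a), take $p=m$ and a single class, of size $2m\Delta$. For (b), take $p=m+1$, and let the two classes, of size $(m+1)\Delta$, be the sides of a bipartition. As in the proof of Theorem \ref{thm:classification}, $\cI(G)\simeq S^m$ is homotopy equivalent to the suspension of the colorful complex, which therefore has nonzero reduced homology in dimension $m-1$.
\end{proof}

The case $m=2$ has a concrete meaning, because the $2$-cells in (O3) are triangles and squares. Suppose that the classes are independent and have size at least $3\Delta+1$. Then any two reconfiguration sequences between the same independent transversals are related, through valid sequences, by the following operations and their inverses: cancel a step that is immediately undone, combine two consecutive steps in one class into a single step, and interchange two consecutive steps in different classes.

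\section{Discrete geometry applications}\label{sec:geometry}

For a complex $\cC$ and a matroid $\cM$ on $V$, let $\cM-\cC$ be the poset of independent sets that are not faces of $\cC$. A complex is \textit{$d$-Leray} over a field if its induced subcomplexes have no reduced homology in dimensions $d$ and above. Extending the topological colorful Helly theorem of Kalai and Meshulam \cite{KM}, Wdowinski \cite[Theorem 7.10]{W} showed that $\cM-\cC$ is homologically $(m-1)$-connected if $\cC$ is $d$-Leray and
\begin{equation}\label{eq:rank}
r(\cM[V-A])\ge d+m+1\qquad\text{for all }A\in\cC.
\end{equation}
We show that the homotopical version is true for the smaller class of $d$-collapsible complexes, which suffices for convex sets, and false for $d$-Leray complexes.

\subsection{The colorful Helly, colorful Carath\'eodory, and Tverberg theorems}

An \textit{elementary $d$-collapse} takes a face $\sigma$ with $|\sigma|\le d$ that lies in a unique maximal face $\tau$, and removes all faces containing $\sigma$. A complex is \textit{$d$-collapsible} if all its faces can be removed by such steps. Wegner \cite{Weg} proved that the nerve of any finite family of convex sets in $\R^d$ is $d$-collapsible. The case $m=0$ of the next theorem is due to Kalai and Meshulam \cite{KM}, whose proof for $d$-collapsible complexes also proceeds along a collapsing sequence.

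\begin{thm}\label{thm:collapsible}
Let $\cC$ be a $d$-collapsible complex and $\cM$ a matroid on $V$, and let $m\ge0$. If \eqref{eq:rank} holds, then $\cM-\cC$ is homotopically $(m-1)$-connected.
\end{thm}

\begin{proof}
Let $\cC=\cC_0\supset\cdots\supset\cC_N=\emptyset$ be a sequence of elementary $d$-collapses, and put $P_i\coloneqq\cM-\cC_i$. The poset $P_N$ is contractible, since the empty set is its minimum. By (T1), it suffices to show that each inclusion $P_i\subseteq P_{i+1}$ is $m$-connected.

Let $\sigma$ and $\tau$ be the faces used in this step. If $\sigma\notin\cM$, then $P_i=P_{i+1}$. Otherwise $P_{i+1}=P_i\cup Q$, where $Q\coloneqq\{A\in\cM:A\supseteq\sigma\}$ is contractible. Both $P_i$ and $Q$ are closed upwards in $\cM$, so their order complexes cover that of $P_{i+1}$. We have $P_i\cap Q=\{A\in Q:A\not\subseteq\tau\}$. The order-preserving map $A\mapsto\sigma\cup(A-\tau)\subseteq A$ shows that this poset is homotopy equivalent to the poset of nonempty independent sets of the matroid $(\cM/\sigma)[V-\tau]$. Since $\tau\in\cC$, the rank of this matroid is at least $r(\cM[V-\tau])-|\sigma|\ge m+1$. A matroid of rank $\rho$ is homotopically $(\rho-2)$-connected \cite{Bj92}. Hence $P_i\cap Q\subseteq Q$ is $m$-connected, and by (T3) so is $P_i\subseteq P_{i+1}$.
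\end{proof}

A \textit{partial selection} from $n$ given sets chooses at most one member from each. Partial selections are ordered by extension. The next result strengthens \cite[Theorems 7.11 and 7.12]{W}, using the same reductions.

\begin{cor}\label{cor:helly}
Let $m\ge0$ and $n\ge d+m+1$. The following posets are homotopically $(m-1)$-connected:
\begin{itemize}
\item[(a)] the partial selections with empty intersection from finite families $\cF_1,\ldots,\cF_n$ of convex sets in $\R^d$, provided that $\bigcap\cF_i=\emptyset$ for all $i$;
\item[(b)] the partial selections whose convex hull contains $0$ from finite sets $A_1,\ldots,A_n\subset\R^d$, provided that $0\in\conv(A_i)$ for all $i$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), let $V$ be the disjoint union of the families, let $\cC$ be its nerve, and let $\cM$ be the partition matroid with classes $\cF_i$. Each $A\in\cC$ omits a member of every family, so $r(\cM[V-A])=n$. Now apply Wegner's theorem and Theorem \ref{thm:collapsible}. For (b), replace each point $a$ by the convex set $\{y:\langle a,y\rangle\ge1\}$. By the separation theorem, finitely many of these sets have empty intersection exactly when $0$ is in the convex hull of the corresponding points.
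\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tverberg}]
We use Sarkaria's transformation \cite{Sar}, in the form given by B\'ar\'any and Onn \cite{BO}. Let $w_1,\ldots,w_r\in\R^{r-1}$ have $\sum_jw_j=0$ as their only linear dependence, up to scaling. For $x\in X$, put $A_x\coloneqq\{(x,1)\otimes w_j:j\in[r]\}\subset\R^{(d+1)(r-1)}$, so that $0\in\conv(A_x)$. Partial selections from these sets correspond to tuples $(X_1,\ldots,X_r)$ of pairwise disjoint subsets of $X$. A combination $\sum_j\sum_{x\in X_j}\lambda_x(x,1)\otimes w_j$ vanishes exactly when $\sum_{x\in X_j}\lambda_x(x,1)$ is independent of $j$. Thus the convex hull of a selection contains $0$ if and only if $\bigcap_j\conv(X_j)\neq\emptyset$. The first assertion now follows from Corollary \ref{cor:helly}(b).

If $X$ is generic, then each tuple in the poset uses between $|X|-m$ and $|X|$ points, so $\Tver(X,r)$ has dimension at most $m$. Being $(m-1)$-connected, it is homotopy equivalent to a wedge of some number $N$ of $m$-spheres. The parts of a tuple are nonempty and disjoint, so the symmetric group on $r$ letters permutes the simplices of $\Tver(X,r)$ freely. Hence $r!$ divides the Euler characteristic $1+(-1)^mN$. If $m$ is even, this gives $N\ge r!-1$.

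If $m$ is odd, it gives $N=1$ or $N\ge r!+1$, and we must exclude $N=1$ when $r\ge3$. Fix $x\in X$. The tuples that use $x$ form $r$ subposets $Q_1,\ldots,Q_r$, according to the part containing $x$, and no two elements of different $Q_j$ are comparable. Let $P\coloneqq\Tver(X-\{x\},r)$. Then $\Tver(X,r)$ is the union of the complexes $P\cup Q_j$, which meet pairwise in $P$ and are permuted by the symmetric group. Hence the dimension $h$ of $H_m(\Tver(X,r),P;\mathbb{Q})$ is $r$ times the dimension $h_1$ of $H_m(P\cup Q_1,P;\mathbb{Q})$. By the even case, $P$ is homotopy equivalent to a wedge of $N'\ge r!-1$ spheres of dimension $m-1$, and the exact sequence of the pair gives $h=N+N'$.

We claim that $h_1\ge N'$. Adding $x$ to the first part is an order-preserving map from $P\cup Q_1$ onto $Q_1$ that lies above the identity, so $P\cup Q_1\simeq Q_1$. It is therefore enough to show that $Q_1$ is $(m-1)$-connected, for then $H_m(P\cup Q_1,P;\mathbb{Q})\to\rH_{m-1}(P;\mathbb{Q})$ is onto. Put $z\coloneqq(x,1)\otimes w_1\neq0$, and replace each $a\in\bigcup_{x'\neq x}A_{x'}$ by the convex set $\{y:\langle z,y\rangle=1,\ \langle a,y\rangle>0\}$. These sets lie in an affine space of dimension $d'\coloneqq(d+1)(r-1)-1$. By the separation theorem, a subfamily has empty intersection exactly when $0$ is in the convex hull of $z$ and the corresponding points. There are $|X|-1=d'+m+1$ families, each with empty intersection, so Corollary \ref{cor:helly}(a) shows that $Q_1$ is $(m-1)$-connected. This proves the claim, and $N=rh_1-N'\ge(r-1)N'\ge r!-1$.
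\end{proof}

\subsection{Leray complexes}

The acyclic complex mentioned after Theorem \ref{thm:classification} may be used as $\cK$ below. So for Leray complexes, no value of $m$ in \eqref{eq:rank} forces $\cM-\cC$ to be simply connected.

\begin{thm}\label{thm:leray}
Let $m\ge1$, and let $\cK$ be a non-contractible complex with $\rH_j(\cK;\Z)=0$ for all $j\le m-1$. There are an integer $d\ge1$, a complex $\cC$ that is $d$-Leray over every field, and a partition matroid $\cM$ such that \eqref{eq:rank} holds and $\cM-\cC\simeq\cK$.
\end{thm}

\begin{proof}
After a barycentric subdivision, all minimal non-faces of $\cK$ are pairs, which we call non-edges. Since $\cK$ is not a cone, every vertex lies in a non-edge. For each non-edge $\{u,v\}$, create a \textit{block} of $2m+1$ classes, each consisting of one element labeled $u$ and one labeled $v$. Let $n$ be the total number of classes, let $V$ be their union, and let $\cM$ be the resulting partition matroid. Thus $\cM$ is the boundary of an $n$-dimensional cross-polytope.

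Say that a vertex $u$ of $\cK$ \textit{wins} in $A\in\cM$ if, for every non-edge containing $u$, the set $A$ has at least $m+1$ elements labeled $u$ in the corresponding block. Let $\cC$ be the complex of sets $A\in\cM$ in which no vertex wins, and put $d\coloneqq n-m-1$. Each $A\in\cC$ omits an element of every class, so \eqref{eq:rank} holds.

Fix $\sigma\in\cC$ with $|\sigma|\le m$. We claim that $P_\sigma\coloneqq\{A\in\cM-\cC:A\supseteq\sigma\}$ is homotopy equivalent to $\cK$. It is covered by the upward closed sets $Q_u\coloneqq\{A\in P_\sigma:u\text{ wins in }A\}$. Let $T$ be a nonempty set of vertices of $\cK$. If $T\notin\cK$, then $\bigcap_{u\in T}Q_u=\emptyset$, because the two ends of a non-edge cannot both win. If $T\in\cK$, let $B$ consist of $\sigma$ and all elements that have a label in $T$ and lie in a class not met by $\sigma$. Each class has at most one label in $T$, so $B\in\cM$. Every $u\in T$ wins in $B$, since $\sigma$ misses at least $m+1$ classes of each block. For $A\in\bigcap_{u\in T}Q_u$, all elements of $A$ with a label in $T$ lie in $B$. Hence the relations $A\supseteq A\cap B\subseteq B$ contract $\bigcap_{u\in T}Q_u$. The nerve theorem proves the claim, and $\sigma=\emptyset$ gives $\cM-\cC\simeq\cK$.

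A complex is $d$-Leray over a field if and only if $\rH_j(\lk\,\sigma)=0$ for every face $\sigma$ and all $j\ge d$ \cite[Proposition 3.1]{KM06}. If $|\sigma|\ge m+1$, then $\lk_\cC\,\sigma$ has dimension at most $n-|\sigma|-1<d$. If $|\sigma|\le m$, then $\lk_\cC\,\sigma$ is a subcomplex of the $(n-|\sigma|-1)$-sphere $\lk_\cM\,\sigma$, and its complement deformation retracts onto the order complex of $P_\sigma$. Alexander duality gives
\[
\rH_j(\lk_\cC\,\sigma)\cong\rH^{\,n-|\sigma|-j-2}(\cK).
\]
For $j\ge d$, the degree on the right is at most $m-1$, so this group vanishes over every field.
\end{proof}

\section{Conclusion}

The homotopical version of Theorem \ref{thm:W} is false, and the fundamental group is the only obstruction. Theorem \ref{thm:main} removes this obstruction under a condition that is sufficient but not necessary. No algorithmically checkable condition can be both. Indeed, the construction in Theorem \ref{thm:classification} is effective, and for $m=2$ it applies to the presentation complex of any finitely presented perfect group. Perfectness can be decided from a presentation, whereas triviality cannot, by the Adian--Rabin theorem \cite{Rab}.

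We were not able to settle the second domination condition used in \cite{W}, which goes back to Aharoni and Haxell \cite{AH}. Let $i\gamma(G)$ be the least $\ell$ such that, for every independent set $A$ of $G$, some set of at most $\ell$ vertices contains a neighbor of each vertex of $A$.

\begin{prob}
Let $m\ge2$, and suppose that $i\gamma(G[V_I])\ge|I|+m$ for all nonempty $I\subseteq[n]$. Must $\Col(\cI(G),\cV)$ be simply connected?
\end{prob}

A positive answer would give homotopical $(m-1)$-connectedness, by Theorem \ref{thm:betti} and the bound $\eta_\pi(\cI(G))\ge i\gamma(G)$ of \cite{AH}. Our induction does not apply, because contracting an edge can lower $i\gamma$ by $2$.

\end{document}
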